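\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Xbar}{\overline{X}}

\begin{document}
\title[A Double Cover Proof of the KTT Conjecture]{A Double Cover Proof of a Conjecture of King, Tollu, and Toumazet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Littlewood-Richardson coefficient equal to $2$ becomes $N+1$ when its partitions are multiplied by $N$. This was conjectured by King, Tollu, and Toumazet, proved by Ikenmeyer, and extended to any number of partitions by Sherman. We give a short proof of Sherman's theorem, using the involution that exchanges the two solutions of the associated Schubert problem.
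\end{abstract}
\maketitle

\setcounter{section}{-1}

\section{Introduction}

For a partition $\lambda$ with at most $r$ parts, let $V_\lambda$ be the irreducible representation of $\GL_r$ of highest weight $\lambda$. The Littlewood-Richardson coefficient $c_{\lambda\mu}^\nu$ is the multiplicity of $V_\nu$ in $V_\lambda\otimes V_\mu$. When it is very small, it determines all the stretched coefficients $P(N)=c_{N\lambda,N\mu}^{N\nu}$. The first instance is Fulton's conjecture, proved by Knutson, Tao, and Woodward \cite{KTW}: $P(1)=1$ forces $P(N)=1$.

King, Tollu, and Toumazet \cite{KTT} predicted that $P(1)=2$ forces $P(N)=N+1$. Ikenmeyer \cite{Ike} proved this through a combinatorial analysis of hive flows. Sherman gave a geometric proof for any number of partitions \cite{She15} and then extended it to quivers \cite{She16}. Building on Belkale \cite{Bel07} and Schofield \cite{Sch}, he shows that a GIT quotient is a curve, by excluding semistable base points with a Horn-type induction on kernels of general homomorphisms.

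We give a different proof of the main theorem of \cite{She15}. Fix integers $s\geq 3$ and $n>r$, and partitions $\lambda^1,\dots,\lambda^s$, each with at most $r$ parts and with no part larger than $n-r$.

\begin{thm}\label{Main}
Assume the codimension condition $\sum_{p=1}^s|\lambda^p|=r(n-r)$. If the space $(V_{\lambda^1}\otimes\dots\otimes V_{\lambda^s})^{\SL_r}$ has dimension $2$, then for every $N\geq1$,
\[
\dim(V_{N\lambda^1}\otimes\dots\otimes V_{N\lambda^s})^{\SL_r}=N+1.
\]
\end{thm}

\begin{rem}
To recover the original conjecture, take $n-r\geq\nu_1$ and apply the theorem to $\lambda$, $\mu$, and the complement $\nu^\vee$ of $\nu$ in the $r\times(n-r)$ rectangle. The codimension condition reads $|\lambda|+|\mu|=|\nu|$, and $V_{N\nu^\vee}\cong V_{N\nu}^*$ as representations of $\SL_r$.
\end{rem}

The hypothesis says that a certain Schubert problem has two solutions. The space of all solutions is therefore generically a double cover of the space of flags. We use the covering involution to show that an invariant of degree $N$ is a multiple of one fixed invariant, plus the product of a fixed invariant of degree $1$ with one of degree $N-1$. The theorem follows by induction on $N$. Apart from basic facts about divisors, the only inputs are the Borel-Weil theorem and classical Schubert calculus. We need no GIT quotients, semistability, or hives, and none of the Horn, saturation, or Fulton conjectures.

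The closest earlier argument is the proof of Fulton's conjecture by Belkale, Kumar, and Ressayre \cite{BKR}. There the Schubert problem has one solution, the map to the space of flags is birational, and its ramification divisor is therefore rigid. Our Lemma \ref{Universal} is their setup, and Lemma \ref{Cover} adapts their key proposition to degree two. The section $\theta$ below is due to Belkale \cite{Bel04}, as is the observation that it vanishes on the subspace of one solution paired with the quotient of another. Chaput and Ressayre \cite{CR} have studied such maps of degree two, and their branch divisors, in connection with reduction formulas. To our knowledge, the use of the involution in Section \ref{Proof} is new.

\subsection{Notation}
We work over an algebraically closed field $k$ of characteristic $0$, and the codimension condition is assumed throughout. Fix vector spaces $V$ and $Q$ of dimensions $r$ and $n-r$, and put $W=V\oplus Q$.

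Set $\lambda^p_{r+1}=0$. The set of \emph{corners} of $\lambda^p$ is $C^p=\{1\leq a\leq r:\lambda^p_a>\lambda^p_{a+1}\}$. All our flags are partial flags indexed by corners. We use three products of $s$ flag varieties, where $1\leq p\leq s$ and $a\in C^p$:
\begin{align*}
\bF&=\{\FF=(F^p_a)\text{ in }V\}, & \dim F^p_a&=a,\\
\bG&=\{\GG=(G^p_a)\text{ in }Q\}, & \dim G^p_a&=n-r-\lambda^p_a,\\
Y&=\{\EE=(E^p_a)\text{ in }W\}, & \dim E^p_a&=n-r+a-\lambda^p_a.
\end{align*}

\section{Preliminaries}

\subsection{Schubert Calculus}
For $\EE\in Y$, let
\[
\Omega(E^p)=\{S\in\Gr(r,W):\dim(S\cap E^p_a)\geq a\text{ for all }a\in C^p\},
\]
and let $\Omega^\circ(E^p)$ be the open subset on which all these inequalities are equalities. Then $\Omega(E^p)$ is the usual Schubert variety of $\lambda^p$, of codimension $|\lambda^p|$, because the Schubert conditions at the corners imply the others.

The intersection number of these $s$ varieties is the multiplicity of $\det^{n-r}$ in $V_{\lambda^1}\otimes\dots\otimes V_{\lambda^s}$ \cite[\S\S8.3, 9.4]{Ful}. With Kleiman's transversality theorem \cite{Kle}, this gives the following classical fact.

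\begin{prop}\label{Count}
For general $\EE\in Y$, the varieties $\Omega(E^1),\dots,\Omega(E^s)$ meet in exactly $\dim(V_{\lambda^1}\otimes\dots\otimes V_{\lambda^s})^{\SL_r}$ points.
\end{prop}

\subsection{The Theta Section}
For $(\FF,\GG)\in\bF\times\bG$, put
\[
T^p=\{\phi\in\Hom(V,Q):\phi(F^p_a)\subseteq G^p_a\text{ for all }a\in C^p\},\qquad \Hom(\FF,\GG)=\bigcap_{p}T^p.
\]
The space $\Hom(V,Q)/T^p$ has a filtration with quotients $\Hom(F^p_a/F^p_{a^-},Q/G^p_a)$, where $a\in C^p$ and $a^-$ is the preceding corner (for the first corner, $a^-=0$ and $F^p_0=0$). Its dimension is thus $|\lambda^p|$. By the codimension condition, the map
\[
\Hom(V,Q)\longrightarrow\bigoplus_p\Hom(V,Q)/T^p
\]
has source and target of the same dimension. Its determinant $\theta$ vanishes at $(\FF,\GG)$ exactly when $\Hom(\FF,\GG)\neq0$. The filtration shows that $\theta$ is a $\GL(V)\times\GL(Q)$-invariant section of $\LL\boxtimes\LL'$, where
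\begin{align*}
\LL&=(\det V)^{n-r}\otimes\bigotimes_{p,a}(\det F^p_a)^{-(\lambda^p_a-\lambda^p_{a+1})},\\
\LL'&=(\det Q)^{-r}\otimes\bigotimes_{p,a}\det(Q/G^p_a)^{a-a^-}.
\end{align*}

By the Borel-Weil theorem \cite[\S9.3]{Ful}, $H^0(\bF,\LL^N)=(\det V)^{N(n-r)}\otimes\bigotimes_pV_{N\lambda^p}^*$. Scalars act trivially on this space, so
\[
R_N:=H^0(\bF,\LL^N)^{\GL(V)}\quad\text{has dimension}\quad\dim(V_{N\lambda^1}\otimes\dots\otimes V_{N\lambda^s})^{\SL_r}.
\]
Theorem \ref{Main} therefore asserts that $\dim R_1=2$ implies $\dim R_N=N+1$.

\subsection{The Universal Intersection}
Let
\[
\Xbar=\{(\EE,S)\in Y\times\Gr(r,W):S\in\Omega(E^p)\text{ for all }p\},
\]
with projection $\pi:\Xbar\to Y$. Let $X\subseteq\Xbar$ be the open subset where $S\in\Omega^\circ(E^p)$ for all $p$. A point $x=(\EE,S)$ of $X$ induces flags
\[
\FF(x)=(S\cap E^p_a)\text{ in }S,\qquad\GG(x)=((E^p_a+S)/S)\text{ in }W/S.
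\]
After choosing isomorphisms $S\cong V$ and $W/S\cong Q$, these form a point of $\bF\times\bG$. So a $\GL(V)\times\GL(Q)$-invariant function, divisor, or section of an equivariant line bundle on $\bF\times\bG$ pulls back to a $\GL(W)$-invariant one on $X$. We denote the two by the same symbol. The routine proof of the next lemma is in Appendix \ref{App}.

\begin{lem}\label{Universal}
\leavevmode
\begin{enumerate}
\item $X$ is smooth and irreducible, $\dim X=\dim Y$, and $\dim(\Xbar\setminus X)\leq\dim Y-2$.
\item Every point of $\bF\times\bG$ is induced by a point of $X$. Invariant prime divisors pull back to prime divisors, and orders of vanishing are preserved.
\item The kernel of $d\pi$ at $x\in X$ is $\Hom(\FF(x),\GG(x))$. Hence $\pi$ is \'etale at $x$ if and only if $\theta(x)\neq0$.
\end{enumerate}
\end{lem}

\section{The Double Cover}

From now on we assume $\dim R_1=2$. By Proposition \ref{Count} and Lemma \ref{Universal}(1), the map $\pi:X\to Y$ is generically finite of degree $2$. In particular it is generically \'etale, so $\theta\neq0$.

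Let $A\subsetneq X$ be the closed set of points that are not isolated in their fiber. Then $\dim\pi(A)\leq\dim Y-2$. Remove from $Y$ the closure of $\pi(A)\cup\pi(\Xbar\setminus X)$, and call the remaining open set $Y^\circ$. Its complement has codimension at least $2$.

The set $X^\circ=\pi^{-1}(Y^\circ)$ lies in $X$, and $X^\circ\to Y^\circ$ is proper with finite fibers, hence finite. Being smooth, $X^\circ$ is the normalization of $Y^\circ$ in the quadratic extension $k(X)$ of $k(Y)$. It therefore carries an involution $\iota$ with quotient $Y^\circ$. As the only nontrivial automorphism of $X^\circ$ over $Y^\circ$, this involution commutes with $\GL(W)$.

\begin{lem}\label{Cover}
\leavevmode
\begin{enumerate}
\item Every regular function on $X^\circ$ is constant.
\item $\theta$ vanishes on every prime divisor of $X$ that is disjoint from $X^\circ$.
\item $\iota$ fixes every point of $X^\circ$ at which $\theta$ vanishes.
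\end{enumerate}
\end{lem}
\begin{proof}
(1) If $h$ is regular on $X^\circ$, then $h+\iota^*h$ and $h\cdot\iota^*h$ are regular on $Y^\circ$. They extend to the smooth projective variety $Y$, so they are constant. Thus $h$ is a root of a quadratic polynomial over $k$.

(2) The image of such a divisor has codimension at least $2$, so $\pi$ is not \'etale along it.

(3) The quotient map of an involution is \'etale at every point that is not fixed.
\end{proof}

\section{Outline of the Proof of Theorem \ref{Main}}\label{Outline}

Choose a basis $f,g$ of $R_1$. Since $\theta$ lies in $R_1\otimes H^0(\bG,\LL')^{\GL(Q)}$, we can write
\begin{equation}\label{Theta}
\theta=fg'-gf',\qquad f',g'\in H^0(\bG,\LL')^{\GL(Q)}.
\end{equation}
The function $t=f/g$ is nonconstant and depends only on $\FF$, while $t'=f'/g'$ depends only on $\GG$. The main observation is that $\iota$ exchanges $t$ and $t'$.

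Now take $u\in R_N$. On $X^\circ$, the function $v=u/g^N$ has poles only where $t=\infty$, so $\iota^*v$ has poles only where $t'=\infty$. If we freeze $\GG$, with $t'(\GG)=c$ finite, then $\iota^*v$ has no poles and is constant. But $\iota^*v=v$ along the ramification divisor $t=t'$. So $v$ is constant along $t=c$. We subtract this constant, divide by $t-c$, and have lowered $N$ by one.

The only complication is that $f$ and $g$, or $f'$ and $g'$, may vanish on a common divisor. Proposition \ref{Base} shows that such divisors are exactly those missed by $X^\circ$, so they do no harm.

\section{Proof of Theorem \ref{Main}}\label{Proof}

We keep the sections $f,g,f',g'$ of \eqref{Theta} and the function $t=f/g$.

\begin{prop}\label{Swap}
The section $g'$ is nonzero, and $\iota^*$ exchanges $t$ with $t'=f'/g'$. In particular, $t'$ is nonconstant.
\end{prop}
\begin{proof}
Let $x=(\EE,S)$ be general and let $x'=\iota(x)=(\EE,S')$. Since $S\neq S'$, the natural map $S\to W/S'$ is nonzero. It carries $S\cap E^p_a$ into $(E^p_a+S')/S'$, so it belongs to $\Hom(\FF(x),\GG(x'))$. Hence $\theta(\FF(x),\GG(x'))=0$, that is,
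\[
f(x)g'(x')=g(x)f'(x').
\]
If $g'$ were zero, this would give $f'=0$ and so $\theta=0$, which is false. Dividing, we obtain $t(x)=t'(\iota(x))$.
\end{proof}

\begin{rem}
For two lines in $\mathbb{P}^3$ meeting four given lines, this is a familiar fact: the four points on one transversal have the same cross-ratio as the four planes through the other.
\end{rem}

Call a prime divisor of $\bF\times\bG$, or of $X$, a \emph{base divisor} if $f=g=0$ on it or $f'=g'=0$ on it. Base divisors are components of $\{\theta=0\}$, and these components correspond bijectively on the two varieties by Lemma \ref{Universal}(2). Both pairs $f,g$ and $f',g'$ are linearly independent. So by \eqref{Theta}, the base divisors are exactly the components of $\{\theta=0\}$ of the form $Z_1\times\bG$ or $\bF\times Z_2$. Every other component projects onto both $\bF$ and $\bG$.

\begin{prop}\label{Base}
A prime divisor $Z$ of $X$ is disjoint from $X^\circ$ if and only if it is a base divisor.
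\end{prop}
\begin{proof}
Regard $t$ and $t'$ as rational maps to $\mathbb{P}^1$. They are defined at the general point of any divisor. Suppose that a base divisor $Z$ meets $X^\circ$. By Lemma \ref{Cover}(3), $\iota$ fixes its general point, so $t=t'$ on $Z$ by Proposition \ref{Swap}. This is impossible on $Z_1\times\bG$, where we can vary $t'$ while keeping $t$ fixed. It is impossible on $\bF\times Z_2$ for the same reason.

Conversely, suppose that $Z$ is disjoint from $X^\circ$. By Lemma \ref{Cover}(2) it is a component of $\{\theta=0\}$, so we may view it in $\bF\times\bG$. There it is the divisor of a section $z$ of a line bundle, which is an exterior product of line bundles on $\bF$ and $\bG$. Choose $(\FF_0,\GG_0)\notin Z$ and form the rational function
\[
h(\FF,\GG)=\frac{z(\FF,\GG_0)\,z(\FF_0,\GG)}{z(\FF,\GG)},
\]
which is well defined up to a scalar. Its divisor is invariant, so $\GL(V)\times\GL(Q)$ acts on $h$ by a character. This character is trivial, because the scalars of both factors act trivially on $\bF\times\bG$. Thus $h$ defines a function on $X$ with no pole outside $Z$, and it is constant by Lemma \ref{Cover}(1). So $Z$ is also the divisor of the numerator of $h$. It therefore has the form $Z_1\times\bG$ or $\bF\times Z_2$, and is a base divisor.
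\end{proof}

For the induction we allow poles along the base locus. Put
\[
\bF^\circ=\bF\setminus\{f=g=0\},\qquad R_N^\circ=H^0(\bF^\circ,\LL^N)^{\GL(V)}\supseteq R_N.
\]
Fix $\GG_0\in\bG$ with $g'(\GG_0)\neq0$, and let $c=t'(\GG_0)$.

\begin{prop}\label{Recursion}
We have $R_0^\circ=k$, and $R_N^\circ=k\,g^N+(f-cg)R_{N-1}^\circ$ for $N\geq1$.
\end{prop}
\begin{proof}
An element of $R_0^\circ$ defines a function on $X$ whose poles are base divisors. It is regular on $X^\circ$ by Proposition \ref{Base}, hence constant.

Now let $N\geq1$ and $u\in R_N^\circ$. On $X$, define the invariant rational functions $v=u/g^N$ and $\bar v=\iota^*v$. Consider the invariant open set
\[
U=\{x\in X:(f(x),g(x))\neq(0,0)\text{ and }g'(x)\neq0\}.
\]
Both $u$ and $t'$ are regular on $U$. No base divisor meets $U$, so every prime divisor of $U$ meets $X^\circ$ by Proposition \ref{Base}.

\emph{Step 1: $\bar v$ is regular on $U$.} Suppose that $\bar v$ has a pole along a prime divisor $Z$ meeting $U$. Then $v$ has a pole along the closure $Z'$ of $\iota(Z\cap X^\circ)$, so $g$ vanishes on $Z'$. Since $Z'$ meets $X^\circ$, it is not a base divisor, so $f$ does not vanish identically on it. Thus $t$ has a pole along $Z'$, and $t'=\iota^*t$ has a pole along $Z$. This contradicts the regularity of $t'$ on $U$.

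\emph{Step 2: $u-\bar vg^N$ is divisible by $f-t'g=\theta/g'$ on $U$.} Let $Z$ be a component of $\{\theta=0\}$ meeting $U$. It is not a base divisor, so, viewed in $\bF\times\bG$, it projects onto $\bF$. At its general point we therefore have $g\neq0$ and $dt\neq0$. As $t$ and $t'$ depend on different factors, $f-t'g=g(t-t')$ vanishes to order exactly one along $Z$. On the other hand, $\iota$ fixes $Z\cap X^\circ$ pointwise by Lemma \ref{Cover}(3), so $u-\bar vg^N=(v-\bar v)g^N$ vanishes along $Z$. Since $U$ is smooth, we obtain
\begin{equation}\label{Division}
u=\bar v\,g^N+(f-t'g)\,w\qquad\text{with }w\in H^0(U,\LL^{N-1})^{\GL(W)}.
\end{equation}

\emph{Step 3: restriction to split flags.} Define
\[
j:\bF^\circ\to U,\qquad j(\FF)=(\FF\oplus\GG_0,\,V).
\]
This map is $\GL(V)$-equivariant, and the flags induced by $j(\FF)$ are $\FF$ and $\GG_0$. So $j^*$ returns $u,f,g$ to the original sections on $\bF^\circ$ and sends $t'$ to $c$. Pulling back \eqref{Division} gives
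\[
u=(j^*\bar v)\,g^N+(f-cg)\,j^*w,
\]
where $j^*\bar v\in R_0^\circ=k$ and $j^*w\in R_{N-1}^\circ$.
\end{proof}

By Proposition \ref{Recursion} and induction, $\dim R_N\leq\dim R_N^\circ\leq N+1$. The $N+1$ monomials $f^ig^{N-i}$ lie in $R_N$, and they are linearly independent because $f/g$ is nonconstant. They therefore form a basis of $R_N$, which proves Theorem \ref{Main}. \qed

\appendix

\section{Proof of Lemma \ref{Universal}}\label{App}

Write $Y=\prod_pY^p$. Let $P\subset\GL(W)$ be the stabilizer of $V$, and let $X^p_V$ be the set of $E^p\in Y^p$ with $V\in\Omega^\circ(E^p)$. Then $X=\GL(W)\times_PX_V$, where $X_V=\prod_pX^p_V$.

Suppose that $E^p\in X^p_V$ induces the flags $F^p$ in $V$ and $G^p$ in $Q=W/V$. Choose a basis of $Q$ adapted to $G^p$, and lift each basis vector to the smallest $E^p_a$ whose image contains it, when there is one. This produces an element of the unipotent radical $\Hom(Q,V)$ of $P$ that carries $F^p\oplus G^p$ to $E^p$. It follows that $X^p_V$ is a single $P$-orbit, so $X$ is smooth and irreducible. It also follows that $X_V\to\bF\times\bG$ is an equivariant map of homogeneous spaces for $P^s$, whose fibers are orbits of $\Hom(Q,V)^s$. This map is thus smooth and surjective with irreducible fibers, which gives (2).

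Next, $\Omega(E^p)\setminus\Omega^\circ(E^p)$ has codimension at least $|\lambda^p|+2$ in $\Gr(r,W)$. To see this, refine $E^p$ to a complete flag. A point $S$ of this set satisfies $\dim(S\cap E^p_a)\geq a+1$ for some corner $a$. So it lies in the Schubert cell of a partition $\mu\supseteq\lambda^p$ with
\[
\mu_{a+1}\geq\lambda^p_a+1\geq\lambda^p_{a+1}+2.
\]
Since $\GL(W)$ is transitive on both $Y^p$ and $\Gr(r,W)$, the same codimensions appear when we fix $S=V$ and vary $E^p$. That is, $X^p_V$ has codimension $|\lambda^p|$ in $Y^p$, and its complement in $\{E^p:V\in\Omega(E^p)\}$ has codimension at least $|\lambda^p|+2$ in $Y^p$. Taking the product over $p$ and using the codimension condition gives the dimension statements in (1).

Finally, $X^p=\{(E^p,S):S\in\Omega^\circ(E^p)\}$ is a single $\GL(W)$-orbit, so it is smooth over both $Y^p$ and $\Gr(r,W)$. The variety $X$ is the fiber product of the $X^p$ over $\Gr(r,W)$. Hence the kernel of $d\pi$ at $(\EE,S)$ is the intersection of the tangent spaces $T_S\Omega^\circ(E^p)$. Each $\Omega^\circ(E^p)$ is an orbit of the stabilizer of $E^p$. To compute its tangent space, we may assume $S=V$ and $E^p=F^p\oplus G^p$. The tangent space then consists of the $\Hom(V,Q)$-blocks of those endomorphisms of $W$ that preserve every $F^p_a\oplus G^p_a$. These blocks form exactly $T^p$, which proves (3). \qed

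\end{document}
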